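\documentclass[reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Shv}{\operatorname{Shv}}
\newcommand{\Perv}{\operatorname{Perv}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
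\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\qm}{\mathrm{qm}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Decomposable sheaves on algebraic groups]{Decomposable sheaves on algebraic groups\\ and categorical representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\ell$-adic sheaves on a connected algebraic group, with coefficients in an arbitrary DG category, whose pullback along the group law is a colimit of exterior products.
We prove that these are exactly the quasi-monodromic sheaves, and deduce that every action of the group on a DG category is quasi-monodromic.
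This settles a conjecture of Gaitsgory--Rozenblyum--Varshavsky.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A continuous function $f\colon\mathbb R\to\mathbb C$ satisfies an \textit{addition formula}
\begin{equation}\label{addition}
f(x+y)=\sum_{i=1}^n a_i(x)\,b_i(y)
\end{equation}
precisely if it is a linear combination of products of exponentials and polynomials.
The same question can be asked for $\ell$-adic sheaves on an algebraic group.
Exponentials then become rank one character sheaves, polynomials become iterated extensions, and the sum in \eqref{addition} becomes a colimit of exterior products.

Since categories of $\ell$-adic sheaves do not satisfy the K\"unneth formula, such an addition formula is a strong restriction.
It appears whenever an algebraic group acts on a DG category: the orbit of an object is a sheaf on the group, with coefficients in that category, and the associativity of the action is an addition formula for this sheaf.

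We determine all solutions for arbitrary coefficients (Theorem~\ref{main intro}) and apply the result to group actions (Theorems~\ref{action intro} and~\ref{variety intro}).

\subsection{A conjecture on decomposable sheaves}
Let $k$ be an algebraically closed field and $\ell$ a prime invertible in $k$.
For a $k$-variety $X$, let $\Shv(X)$ be the ind-completion of the bounded derived category of constructible $\overline{\mathbb Q}_\ell$-sheaves.
For a DG category $C$ (Section~\ref{notation}), put $\Shv(X;C):=C\otimes\Shv(X)$.
The exterior product
\begin{equation}\label{box}
C\otimes\Shv(X)\otimes\Shv(Y)\to\Shv(X\times Y;C)
\end{equation}
is fully faithful, and we call the objects in its essential image \textit{decomposable}.

Let $G$ be a smooth connected algebraic group over $k$, of dimension $d$ and with multiplication $m\colon G\times G\to G$.
A \textit{character sheaf} is a rank one local system $\chi$ on $G$ such that $m^*\chi\cong\chi\boxtimes\chi$.
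An object of $\Shv(G)$ is \textit{quasi-monodromic} if all simple subquotients of its perverse cohomology sheaves have the form $\chi[d]$.
These objects form a full subcategory $\Shv(G)^\qm$.

\begin{conjecture}[{cf.~\cite[Conjecture~4.2.8 and \S A.6.1]{GRV}}]\label{conjecture}
For every DG category $C$, the functor
\[
C\otimes\Shv(G)^\qm\to\Shv(G;C)
\]
is an equivalence onto the full subcategory of those $F$ for which $m^*F$ is decomposable.
\end{conjecture}

Gaitsgory--Rozenblyum--Varshavsky prove this statement for $C=\Vect$ and use it to study categorical representations \cite[Theorems~4.1.16, 4.2.7]{GRV}.
The case of dualizable $C$ follows, because $C\otimes-$ then preserves limits.
For $G=\mathbb G_{\mathrm a}$ they give a second proof that works for all $C$, and they observe that it yields their Conjecture~4.2.8 for this group \cite[\S A.6.1]{GRV}.
Conjecture~\ref{conjecture} is the statement established there, formulated for general $G$.

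The difficulty is that decomposability describes the kernel of a functor.
Tensoring with a general $C$ need not preserve kernels, nor full faithfulness.
Nor does $C$ need to have a t-structure or enough functors to $\Vect$, so one cannot pass to ordinary sheaves.

\begin{theorem}[Theorem~\ref{main}]\label{main intro}
Conjecture~\ref{conjecture} holds for every smooth connected algebraic group $G$.
\end{theorem}

The group is not required to be affine, and the characteristic of $k$ is arbitrary.

\subsection{The case of group actions}
In \cite{GRV}, algebraic groups act on objects of a $2$-category $\mathrm{AGCat}$, in which the K\"unneth formula holds by construction.
Every DG category $C$ defines such an object.
An action of $G$ on this object is given by a coaction functor $C\to C\otimes\Shv(G)$ that is coassociative over $G\times G$ (Section~\ref{section actions}).

\begin{theorem}[Theorem~\ref{action}]\label{action intro}
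Every action of $G$ on a DG category $C$ is quasi-monodromic, i.e., the coaction takes values in the full subcategory $C\otimes\Shv(G)^\qm$.
\end{theorem}

No dualizability is assumed on $C$.
There is a similar result for individual sheaves on a $G$-variety:

\begin{theorem}[Theorem~\ref{variety}]\label{variety intro}
Let $a\colon G\times X\to X$ be an action on a variety, and let $F\in\Shv(X;C)$.
If $a^*F$ is decomposable, then it lies in $C\otimes\Shv(G)^\qm\otimes\Shv(X)$.
\end{theorem}

\subsection{Multiplicities with coefficients}
The proofs rest on a substitute for composition factors that makes sense with arbitrary coefficients.
For a simple perverse sheaf $S$ on $X$, we lift the Jordan--H\"older multiplicity of $S$ to a continuous functor
\[
\omega_S\colon\Shv(X)\to\Vect.
\]
Every functor to $\Vect$ of bounded amplitude is a finite extension of sums of shifts of the $\omega_S$ (Proposition~\ref{filtration}).
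Unlike a statement about kernels, this survives tensoring with $C$.
Theorem~\ref{main intro} is then obtained in three steps:
\begin{enumerate}
\item[(a)] If $m^*F$ is decomposable, then $\omega_S(F)=0$ unless $S$ is a shifted character sheaf.
\item[(b)] This vanishing places $F$ in $C\otimes\calM$, where $\calM$ is generated by the restrictions of character sheaves to Bruhat cells.
\item[(c)] Inside $\calM$, the quasi-monodromic objects form the right orthogonal of a set of compact objects.
\end{enumerate}
Subcategories generated by compact objects and their right orthogonals both behave well under tensor products, which concludes the argument.

The functors $\omega_S$ come from Beilinson's theorem on the derived category of perverse sheaves \cite{Beilinson} and from Krause's results on complexes of injectives \cite{Krause}.
Beilinson's theorem was applied to ind-constructible sheaves in \cite[Appendix~E]{AGKRRV}.
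The compact objects in (c) are modelled on the projective perverse sheaves of Beilinson--Ginzburg--Soergel \cite[\S3.3]{BGS}.
We construct them by a representability argument of Bondal--Kapranov \cite{BK}.

\section{Preliminaries on DG categories}
In this section, we record two kinds of subcategories that are compatible with coefficients (Lemma~\ref{orthogonal}).
We also give a criterion for corepresentability and an amplitude estimate, both used in Section~\ref{section criterion}.

\subsection{Notation}\label{notation}
Put $\Lambda:=\overline{\mathbb Q}_\ell$, and let $\Vect$ be the derived $\infty$-category of $\Lambda$-vector spaces.
A \textit{DG category} is a presentable stable $\Lambda$-linear $\infty$-category, and $\otimes$ is the Lurie tensor product over $\Vect$, see \cite[Chapter~1]{GR}.
Functors between DG categories are understood to be $\Lambda$-linear and continuous.
We write $\Hom$ for mapping complexes and use cohomological degrees.
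For a functor $\Phi\colon D\to D'$, the induced functor $\id_C\otimes\Phi$ is again denoted by $\Phi$.
In particular, a compact object $c\in D$ and an object $F\in C\otimes D$ give an object $\Hom(c,F)\in C$.

A compactly generated DG category $D$ is dualizable, with
\[
D^\vee=\Fun(D,\Vect)=\Ind((D^\omega)^\opp),\qquad C\otimes D=\Fun(D^\vee,C).
\]
Here $F\in C\otimes D$ corresponds to $\Phi\mapsto\Phi(F)$.
Hence the functors $\Phi$ with $\Phi(F)=0$ are closed under shifts, extensions and colimits.
Moreover, $F=0$ as soon as $\Hom(c,F)=0$ for all $c$ in a set of compact generators of $D$.

\subsection{Subcategories defined by compact objects}
Let $D$ be compactly generated, and let $E$ be a set of compact objects.
We denote by $\gen E$ the subcategory generated by $E$ under shifts and colimits, and by $E^\perp$ its right orthogonal.
The inclusion of $\gen E$ has a continuous right adjoint.
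The inclusion of $E^\perp$ is continuous and has a left adjoint, so $E^\perp$ is compactly generated.
These adjunctions give a fiber sequence of continuous endofunctors
\begin{equation}\label{PL}
P_E\to\id_D\to L_E,
\end{equation}
where $P_E$ takes values in $\gen E$ and $L_E$ in $E^\perp$.

\begin{lemma}\label{orthogonal}
For every DG category $C$, the following hold:
\begin{enumerate}
\item The functor $C\otimes\gen E\to C\otimes D$ is fully faithful. Its image consists of the $F$ with $L_E(F)=0$.
\item The functor $C\otimes E^\perp\to C\otimes D$ is fully faithful. Its image consists of the $F$ with $\Hom(c,F)=0$ for all $c\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Tensoring with $C$ preserves adjunctions between continuous functors, together with the invertibility of their units or counits.
So both functors are fully faithful, and by \eqref{PL} their images are the kernels of $L_E$ and $P_E$, respectively.
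Finally, $P_E(F)\in C\otimes\gen E$ vanishes if and only if $\Hom(c,P_EF)=\Hom(c,F)$ vanishes for all $c\in E$.
\end{proof}

\subsection{Corepresentability and amplitude}
The next statement is a special case of the results of \cite{BK}.

\begin{lemma}\label{corepresentable}
Let $D$ be generated by compact objects $c_1,\dots,c_n$.
Suppose that all $\Hom(c_i,c_j)$ are perfect, that $\End(c_i)=\Lambda$, and that $\Hom(c_i,c_j)=0$ for $i>j$.
Then every functor $\Phi\colon D\to\Vect$ with perfect values on $c_1,\dots,c_n$ is isomorphic to $\Hom(c,-)$ for a compact object $c$.
\end{lemma}
\begin{proof}
We may assume $\Phi\neq0$. Let $i$ be minimal with $\Phi(c_i)\ne0$.
The cofiber of the Yoneda map $\Phi(c_i)\otimes\Hom(c_i,-)\to\Phi$ vanishes on $c_1,\dots,c_i$ and has perfect values on all $c_j$.
By descending induction on $i$, the functor $\Phi$ lies in the stable subcategory $(D^\omega)^\opp$ of $D^\vee$.
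\end{proof}

\begin{lemma}\label{koszul}
Let $u,c\in D$ be compact and let $F\in D$.
Suppose that $\HH^*\End(u)$ is the exterior algebra on a finite-dimensional vector space in degree $1$.
If $\Hom(u,F)$ and $\Hom(c,u)$ lie in degrees $[-N,N]$, then $\Hom(c,P_{\{u\}}F)$ lies in degrees $[-2N,2N]$.
\end{lemma}
\begin{proof}
Put $A:=\End(u)$, $M:=\Hom(u,F)$ and $M':=\Hom(c,u)$.
The category $\gen u$ is the category of right $A$-modules, and $P_{\{u\}}F=M\otimes_Au$.
As $c$ is compact, we get $\Hom(c,P_{\{u\}}F)=M\otimes_AM'$.
Consider the convergent spectral sequence \cite[Proposition~7.2.1.19]{HA}
\[
\Tor_s^{\HH^*A}(\HH^*M,\HH^*M')^t\Rightarrow\HH^{t-s}(M\otimes_AM'),
\]
where $t$ is the internal degree.
The degree filtration on $\HH^*M'$ is finite, and its graded pieces are sums of copies of the trivial module $\Lambda$ placed in a degree $j\in[-N,N]$.
The $s$-th term of the Koszul resolution of such a module is free on generators of degree $s+j$.
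So the $\Tor$ group vanishes unless $t-s\in[-2N,2N]$.
\end{proof}

\section{A multiplicity formalism}\label{section multiplicities}
In this section, we construct the functors $\omega_S$ and show that they control all functors of bounded amplitude (Corollary~\ref{vanishing}).

\subsection{Setting}
A \textit{variety} is a separated $k$-scheme of finite type.
We write $\D(X)$ for the bounded constructible derived category with coefficients in $\Lambda$, so that $\Shv(X)=\Ind\D(X)$.
The functors $f^*,f_*,f_!,f^!$ and $\otimes$ are extended to $\Shv$ by continuity, and Tate twists are trivialized.

We use the K\"unneth isomorphisms for $f_*$ and for inner homs on $\D$, which result from \cite[Th.~finitude]{SGA}.
They imply that $\Shv(X)\otimes\Shv(Y)\to\Shv(X\times Y)$ is an equivalence onto the subcategory generated by the compact objects $A\boxtimes B$, see \cite[Appendix~A]{GKRV}.
The full faithfulness of \eqref{box} now follows from Lemma~\ref{orthogonal}(1).

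Let $\Irr(X)$ be the set of isomorphism classes of simple objects in $\Perv(X)$.

\begin{definition}
A functor $\Phi\colon\Shv(X)\to\Vect$ is \textit{bounded} if there is an integer $N$ such that $\Phi(S)$ lies in degrees $[-N,N]$ for all $S\in\Irr(X)$.
\end{definition}

\begin{example}\label{hom bounded}
Let $A,B\in\D(V)$ have cohomology sheaves in degrees $[-n,n]$.
Then $\Hom(A,B)$ lies in a range of degrees that depends only on $n$ and $\dim V$.
Indeed, it is dual to $\RG_c(V,A\otimes\mathbb DB)$, and the amplitudes of $\RG_c$ and of Verdier duality $\mathbb D$ are bounded in terms of $\dim V$.
Perverse sheaves on $X$ have cohomology sheaves in degrees $[-\dim X,0]$.
Hence $\Hom(c,f^*(-))$ is bounded for every map $f\colon V\to X$ and every $c\in\D(V)$.
\end{example}

\subsection{Multiplicity functors}

\begin{proposition}\label{filtration}
Let $X$ be a variety.
\begin{enumerate}
\item For each $S\in\Irr(X)$ there is a functor $\omega_S\colon\Shv(X)\to\Vect$ with $\omega_S(S)\cong\Lambda$ and $\omega_S(T)=0$ for all other $T\in\Irr(X)$. It is unique up to isomorphism.
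\item Every bounded functor $\Phi$ has a finite filtration in $\Shv(X)^\vee$ whose graded pieces are
\[
\bigoplus_{S\in\Irr(X)}\HH^i\Phi(S)\otimes\omega_S[-i],\qquad i\in\mathbb Z.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\calA:=\Perv(X)^\opp$.
Its objects have finite length, and its simple objects have endomorphism ring $\Lambda$.
Beilinson's theorem \cite[Theorem~1.3]{Beilinson} states that $\D^b(\Perv(X))\to\D(X)$ is an equivalence.
Thus
\[
\Shv(X)^\vee=\Ind\D^b(\calA),
\]
and $\Phi(S)=\Hom(S,\Phi)$ under this identification.

The category $\Ind\calA$ is a locally noetherian Grothendieck category whose noetherian objects are those of $\calA$.
For such a category, the complexes of injectives up to homotopy form a compactly generated category with compact objects $\D^b(\calA)$ \cite[Proposition~2.3]{Krause}.
So $\Phi$ is given by a complex $I^\bullet$ of injectives in $\Ind\calA$, and $\Phi(S)$ is computed by the complex $\Hom_{\Ind\calA}(S,I^\bullet)$ \cite[Lemma~2.1]{Krause}.
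Let $\omega_S$ be the functor given by the injective hull $I_S$ of $S$, placed in degree $0$.
It has the values required in (1).

For (2), we may remove a contractible summand from $I^\bullet$ and assume that each $I^i$ is an injective hull of its subobject of cycles \cite[Lemma~B.1, Proposition~B.2]{Krause}.
The socle of $I^i$ then consists of cycles.
Hence the complex $\Hom_{\Ind\calA}(S,I^\bullet)$ has zero differential, and
\[
\Hom_{\Ind\calA}(S,I^i)=\HH^i\Phi(S).
\]
In $\Ind\calA$, each injective object is the injective hull of its socle, and sums of injectives are injective.
Therefore $I^i\cong\bigoplus_S\HH^i\Phi(S)\otimes I_S$.
As $\Phi$ is bounded, only finitely many $I^i$ are non-zero, and the stupid filtration has the stated form.
Uniqueness in (1) is a special case of (2).
\end{proof}

For $F\in\D(X)$, the dimension of $\HH^i\omega_S(F)$ is the multiplicity of $S$ in ${}^p\HH^i(F)$.
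In particular, $\omega_S\circ f^*$ is bounded for every map $f$ with source $X$.

\begin{definition}
For a subset $\Sigma\subset\Irr(X)$ and a DG category $C$, let
\[
\Shv_\Sigma(X;C)\subset\Shv(X;C)
\]
be the full subcategory of those $F$ with $\omega_S(F)=0$ for all $S\notin\Sigma$.
We abbreviate $\Shv_\Sigma(X):=\Shv_\Sigma(X;\Vect)$.
\end{definition}

This subcategory is closed under shifts and colimits.
By continuity, we have $\HH^i\omega_S(F)=\omega_S({}^p\HH^iF)$ for all $F\in\Shv(X)$.
So $\Shv_\Sigma(X)$ consists of the objects whose perverse cohomology sheaves have all their simple subquotients in $\Sigma$.

\begin{corollary}\label{vanishing}
Let $\Phi\colon\Shv(X)\to\Vect$ be a bounded functor that vanishes on $\Sigma$.
Then $\Phi(F)=0$ for every DG category $C$ and every $F\in\Shv_\Sigma(X;C)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{filtration}(2), the object $\Phi(F)\in C$ is a finite extension of sums of shifts of objects $\omega_S(F)$ with $S\notin\Sigma$.
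\end{proof}

\section{An abstract criterion}\label{section criterion}
The functor $C\otimes\Shv_\Sigma(X)\to\Shv(X;C)$ always takes values in $\Shv_\Sigma(X;C)$.
In this section, we give a geometric condition under which it is an equivalence onto that subcategory (Theorem~\ref{criterion}).

\subsection{Setting}
Fix a map $\pi\colon X\to Y$ of smooth connected varieties and a group $\calX$ of isomorphism classes of rank one local systems on $X$.
Put
\[
\Sigma:=\{\chi[\dim X]\mid\chi\in\calX\}\subset\Irr(X).
\]
The following is in force throughout the section.

\begin{assumption}\label{assumption}\leavevmode
\begin{enumerate}
\item The variety $Y$ is simply connected. It is the disjoint union of locally closed affine spaces $Y_1,\dots,Y_n$ such that $Y_1\cup\dots\cup Y_w$ is closed for all $w$.
\item \'Etale locally on $Y$, the map $\pi$ is a projection with fiber $Z$, where $Z$ is a smooth variety and $\HH^*(Z,\Lambda)$ is the exterior algebra on $\HH^1(Z,\Lambda)$.
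\item One has $\pi_!\chi=0$ for every non-trivial $\chi\in\calX$.
\end{enumerate}
\end{assumption}

Let $\Delta_w\in\D(Y)$ be the extension by zero of the constant sheaf on $Y_w$, and let $i_w\colon X_w\to X$ be the inclusion of $X_w:=\pi^{-1}(Y_w)$.
We consider the subcategories
\begin{align*}
\calT&:=\gen{\Delta_w\mid 1\le w\le n}\subset\Shv(Y),\\
\calM_\chi&:=\gen{\chi\otimes\pi^*\Delta_w\mid 1\le w\le n}\subset\Shv(X),
\end{align*}
and the subcategory $\calM\subset\Shv(X)$ generated by all $\calM_\chi$ with $\chi\in\calX$.

\begin{lemma}\label{cohomology}
Let $K\in\Shv(Y)$, and let $\chi\in\calX$ be non-trivial.
\begin{enumerate}
\item The object $\pi_*\pi^*K$ is a finite extension of shifts of $K$.
\item One has $\pi_*(\chi\otimes\pi^*K)=0$. Consequently, $\calM$ is the direct sum of the pairwise orthogonal subcategories $\calM_\psi$, $\psi\in\calX$.
\item One has $\HH^*(X_w,\Lambda)\cong\HH^*(Z,\Lambda)$ as rings, and $\HH^*(X_w,i_w^*\chi)=0$.
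\end{enumerate}
\end{lemma}
\begin{proof}
By local triviality and the K\"unneth isomorphism, $\pi_*\pi^*K=K\otimes\pi_*\Lambda$.
For the same reason, $\pi_*\Lambda$ commutes with base change and has lisse cohomology sheaves.
These are constant since $Y$ is simply connected, which gives (1).
As $Y_w$ is an affine space, it also follows that restriction to a fiber identifies $\HH^*(X_w,\Lambda)$ with $\HH^*(Z,\Lambda)$.

For (2), let $A\in\D(Y)$.
The projection formula gives
\[
\Hom(A,\pi_*(\chi\otimes\pi^!K))=\Hom(A\otimes\pi_!\chi^{-1},K)=0,
\]
and $\pi^!$ is a shift of $\pi^*$.
Finally, $X_w$ is smooth, so $\RG(X_w,i_w^*\chi)$ is up to a shift dual to $\RG_c(Y_w,(\pi_!\chi^{-1})|_{Y_w})=0$.
\end{proof}

\subsection{Restriction to the cells}

\begin{proposition}\label{cells}
For every DG category $C$, one has $\Shv_\Sigma(X;C)\subset C\otimes\calM$.
\end{proposition}
\begin{proof}
Fix $w$, and let $P\to\id\to L$ be the sequence \eqref{PL} for the set
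\[
E_w:=\{i_w^*\chi\mid\chi\in\calX\}\subset\Shv(X_w).
\]
Its members are pairwise orthogonal by Lemma~\ref{cohomology}(3), so $P=\bigoplus_\chi P_{\{i_w^*\chi\}}$.

Let $c\in\D(X_w)$.
By Example~\ref{hom bounded}, there is an integer $N$ such that the complexes
\[
\Hom(c,i_w^*S),\qquad\Hom(c,i_w^*\chi),\qquad\Hom(i_w^*\chi,i_w^*S)
\]
lie in degrees $[-N,N]$ for all $S\in\Irr(X)$ and all $\chi\in\calX$.
Since $\HH^*\End(i_w^*\chi)=\HH^*(Z,\Lambda)$, Lemma~\ref{koszul} shows that $\Hom(c,Pi_w^*S)$ lies in degrees $[-2N,2N]$.
Hence the functor $\Hom(c,Li_w^*(-))$ is bounded.
It vanishes on $\Sigma$ by the definition of $L$.

Now let $F\in\Shv_\Sigma(X;C)$.
Corollary~\ref{vanishing} gives $\Hom(c,Li_w^*F)=0$ for all $c$, so $Li_w^*F=0$.
By Lemma~\ref{orthogonal}(1), this means $i_w^*F\in C\otimes\gen{E_w}$.
As $i_{w,!}i_w^*\chi=\chi\otimes\pi^*\Delta_w$, we get $i_{w,!}i_w^*F\in C\otimes\calM$.
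The identity functor of $\Shv(X)$ has a finite filtration with graded pieces $i_{w,!}i_w^*$.
The subcategory $C\otimes\calM$ is closed under extensions, again by Lemma~\ref{orthogonal}(1), so it contains $F$.
\end{proof}

\subsection{Orthogonality}
Already for $X=Y=\mathbb P^1$, the category $\Shv_\Sigma(X)$ is strictly larger than $\gen\Sigma$, see \cite[\S1.2]{AGKRRV}.
We therefore describe it as a right orthogonal inside $\calM$.

We have $\End(\Delta_w)=\RG(Y_w,\Lambda)=\Lambda$.
For $w>v$ we have $\Hom(\Delta_w,\Delta_v)=0$, because $Y_w$ does not meet the closure of $Y_v$.
So Lemma~\ref{corepresentable} applies to $\calT$.
For each $T\in\Irr(Y)$, it provides a compact object $c_T\in\calT$ with
\begin{equation}\label{cT}
\omega_T|_{\calT}\cong\Hom(c_T,-)|_{\calT}.
\end{equation}
Let $T_0:=\Lambda_Y[\dim Y]$, and put
\[
E:=\{\chi\otimes\pi^*c_T\mid\chi\in\calX,\ T\in\Irr(Y),\ T\neq T_0\}.
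\]
This is a set of compact objects of $\calM$.
In the following, $E^\perp$ denotes its right orthogonal \emph{in $\calM$}.

\begin{proposition}\label{perp}\leavevmode
\begin{enumerate}
\item For every DG category $C$, one has $\Shv_\Sigma(X;C)\subset C\otimes E^\perp$.
\item One has $E^\perp=\Shv_\Sigma(X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textit{Item (1):}
Let $c=\chi\otimes\pi^*c_T\in E$.
The functor $\Hom(c,-)$ on $\Shv(X)$ is bounded by Example~\ref{hom bounded}.
For $\psi\in\calX$, we have
\[
\Hom(c,\psi)=\Hom(c_T,\pi_*(\chi^{-1}\otimes\psi)).
\]
This vanishes for $\psi\ne\chi$ by Lemma~\ref{cohomology}(2).
For $\psi=\chi$, it is a finite extension of shifts of $\Hom(c_T,\Lambda_Y)$ by Lemma~\ref{cohomology}(1).
Since $\Lambda_Y\in\calT$, the latter is $\omega_T(\Lambda_Y)=0$.
Thus Corollary~\ref{vanishing} gives $\Hom(c,F)=0$ for all $F\in\Shv_\Sigma(X;C)$.
We conclude by Proposition~\ref{cells} and Lemma~\ref{orthogonal}(2), applied to $D=\calM$.

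\textit{Item (2):}
One inclusion is the case $C=\Vect$ of Item~(1).
Conversely, let $F\in E^\perp$.
Its components in the decomposition $\calM=\bigoplus_\chi\calM_\chi$ lie in $E^\perp$ as well.
Twisting by elements of $\calX$ preserves both $E^\perp$ and $\Shv_\Sigma(X)$.
So we may assume that $F\in\calM_1=\gen{\pi^*\Delta_w\mid 1\le w\le n}$.

By Lemma~\ref{cohomology}(1), the adjunction $(\pi^*,\pi_*)$ restricts to one between $\calT$ and $\calM_1$.
Put $K:=\pi_*F\in\calT$.
For $T\ne T_0$, the isomorphism \eqref{cT} gives
\[
\omega_T(K)=\Hom(c_T,K)=\Hom(\pi^*c_T,F)=0.
\]
Hence $K\in\Shv_{\{T_0\}}(Y)$.
For $S\notin\Sigma$, the functor $\omega_S\circ\pi^*$ is bounded and vanishes on $T_0$.
By Corollary~\ref{vanishing} it vanishes on $K$, so $\pi^*K\in\Shv_\Sigma(X)$.

The functor $\pi_*\colon\calM_1\to\calT$ is continuous.
It is conservative, because the image of its left adjoint generates $\calM_1$.
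Therefore $F$ is the colimit of its bar resolution, whose terms are $\pi^*(\pi_*\pi^*)^rK$ for $r\ge0$.
Each term is a finite extension of shifts of $\pi^*K$ by Lemma~\ref{cohomology}(1).
Thus $F\in\Shv_\Sigma(X)$.
\end{proof}

\begin{theorem}\label{criterion}
Under Assumption~\ref{assumption}, the category $\Shv_\Sigma(X)$ is compactly generated.
For every DG category $C$, the natural functor is an equivalence:
\[
C\otimes\Shv_\Sigma(X)\overset{\cong}{\longrightarrow}\Shv_\Sigma(X;C).
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{perp}(2), we have $\Shv_\Sigma(X)=E^\perp$, which is compactly generated.
Both functors in
\[
C\otimes E^\perp\to C\otimes\calM\to C\otimes\Shv(X)
\]
are fully faithful by Lemma~\ref{orthogonal}.
Essential surjectivity is Proposition~\ref{perp}(1).
\end{proof}

\section{The conjecture for algebraic groups}
From now on, let $G$ be a smooth connected algebraic group of dimension $d$.
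Let $\calX$ be its group of character sheaves and $\Sigma:=\{\chi[d]\mid\chi\in\calX\}$, so that $\Shv(G)^\qm=\Shv_\Sigma(G)$.
We verify Assumption~\ref{assumption} and then translate decomposability into a condition on multiplicities.

\subsection{The flag fibration}
Let $R\subset G$ be the largest smooth connected solvable normal subgroup.
The quotient of $G$ by its center is affine \cite{Rosenlicht}, so $G/R$ is a semisimple affine group.
Let $B\subset G$ be the preimage of a Borel subgroup of $G/R$.
It is smooth, connected and solvable, but not necessarily affine.

\begin{lemma}\label{flag}
The map $\pi\colon G\to G/B$ and the group $\calX$ satisfy Assumption~\ref{assumption}.
\end{lemma}
\begin{proof}
The quotient $G/B$ is the flag variety of $G/R$.
It is simply connected and paved by Schubert cells.
The map $\pi$ is a torsor under the smooth group $B$, hence \'etale locally trivial.
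By Chevalley's structure theorem, $B$ is an extension of a semi-abelian variety by a smooth connected unipotent group.
So $B$ has the cohomology ring of a semi-abelian variety, which is the exterior algebra on $\HH^1$ \cite[\S4]{BS}.

Let $\chi\in\calX$ with $\pi_!\chi\ne0$. We show that $\chi$ is trivial.
The restriction of $\chi$ to any fiber $gB$ is a translate of $\chi|_B$, so $\RG_c(B,\chi)\ne0$.
The isomorphism $m^*\chi\cong\chi\boxtimes\chi$ and the automorphism $(x,y)\mapsto(xy,y)$ of $B\times B$ give
\[
\RG_c(B,\chi)\otimes\RG_c(B,\Lambda)\cong\RG_c(B,\chi)\otimes\RG_c(B,\chi).
\]
Comparing top degrees shows $\HH_c^{2\dim B}(B,\chi)\ne0$, so $\chi|_B$ is trivial.
An \'etale local section $s$ of $\pi$ identifies $\chi$ locally with $s^*\chi\boxtimes\chi|_B$.
Hence $\chi$ is the pullback of the rank one local system $\mathrm R^0\pi_*\chi$.
The latter is trivial because $G/B$ is simply connected.
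\end{proof}

\subsection{Decomposable objects}
The map $m$ is smooth with connected fibers of dimension $d$.
So $m^*[d]$ is fully faithful on perverse sheaves and preserves simple objects \cite[4.2.5, 4.2.6]{BBD}.
We also use that the exterior product of two simple perverse sheaves is simple.
Indeed, it is the intermediate extension of an exterior product of irreducible local systems, and this product is irreducible since $\Lambda$ is algebraically closed.

\begin{lemma}\label{simple}
Let $S,A,A'\in\Irr(G)$ with $m^*S[d]\cong A\boxtimes A'$. Then $S\in\Sigma$.
\end{lemma}
\begin{proof}
For $g\in G(k)$, let $r_g$ be right translation by $g$.
Restriction to $G\times\{g\}$ gives $r_g^*S[d]\cong A\otimes A'_g$, where the stalk $A'_g$ is a sum of shifts of $\Lambda$.
Both $r_g^*S$ and $A$ are simple perverse sheaves, so $A'_g\cong\Lambda[d]$ and $r_g^*S\cong A$.
In particular, $S\cong A$ is isomorphic to all its right translates.
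Its restriction to some dense open subset is a shifted local system, and the translates of this subset cover $G$.
Hence $S=\chi[d]$ for a local system $\chi$.
By symmetry $S\cong A'$, so $\chi$ has rank one and $m^*\chi\cong\chi\boxtimes\chi$.
\end{proof}

The next result confirms Conjecture~\ref{conjecture}.

\begin{theorem}\label{main}
Let $C$ be a DG category.
The functor $C\otimes\Shv(G)^\qm\to\Shv(G;C)$ is fully faithful, and for $F\in\Shv(G;C)$ the following are equivalent:
\begin{enumerate}
\item $m^*F$ is decomposable;
\item $\omega_S(F)=0$ for all $S\in\Irr(G)\smallsetminus\Sigma$;
\item $F$ lies in $C\otimes\Shv(G)^\qm$.
\end{enumerate}
\end{theorem}
\begin{proof}
Full faithfulness and the equivalence of (2) and (3) follow from Theorem~\ref{criterion} and Lemma~\ref{flag}.

(1)$\Rightarrow$(2):
Let $S\notin\Sigma$ and put $S':=m^*S[d]\in\Irr(G\times G)$.
The functor $\omega_{S'}\circ m^*[d]$ takes the value $\Lambda$ on $S$ and vanishes on all other simple perverse sheaves.
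By Proposition~\ref{filtration}(1), we get
\[
\omega_S\cong\omega_{S'}\circ m^*[d].
\]
By Lemma~\ref{simple}, the functor $\omega_{S'}$ vanishes on $A\boxtimes A'$ for all $A,A'\in\Irr(G)$.
These objects generate $\Shv(G)\otimes\Shv(G)$, so the restriction of $\omega_{S'}$ to this subcategory is the zero functor.
It remains zero after tensoring with $C$.
Thus $\omega_S(F)=\omega_{S'}(m^*F)[d]=0$.

(2)$\Rightarrow$(1):
Let $\Sigma'\subset\Irr(G\times G)$ be the set of shifted character sheaves on $G\times G$.
For $T\notin\Sigma'$, the functor $\omega_T\circ m^*$ is bounded and vanishes on $\Sigma$.
So Corollary~\ref{vanishing} gives $m^*F\in\Shv_{\Sigma'}(G\times G;C)$.
We apply Proposition~\ref{cells} to the group $G\times G$, the subgroup $B\times B$ and the paving by products of Schubert cells.
Since $(x,y)=(x,1)(1,y)$, every character sheaf on $G\times G$ is an exterior product.
Hence the category $\calM$ for $G\times G$ is generated by exterior products, and $m^*F$ is decomposable.
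\end{proof}

\begin{example}
If $G$ is solvable, then $G/B$ is a point and the set $E$ is empty.
So $\Shv(G)^\qm=\calM$ is generated under shifts and colimits by character sheaves.
This applies to tori and to abelian varieties.
If $G$ is unipotent, then $\Shv(G)^\qm=\bigoplus_{\chi\in\calX}\Vect$.
For $G=\mathbb G_{\mathrm a}$, Theorem~\ref{main} recovers the result of \cite[\S A.6]{GRV}.
\end{example}

\begin{remark}
The theorem also applies to a disconnected smooth group $H$ with identity component $G$.
Let $F\in\Shv(H;C)$ have decomposable pullback to $H\times H$, and let $h\in H(k)$.
Restricting to $hG\times G$ shows that the pullback of $F$ along $G\to H$, $x\mapsto hx$, satisfies Condition~(1).
So it lies in $C\otimes\Shv(G)^\qm$.
\end{remark}

\section{The case of group actions}\label{section actions}
We deduce Theorems~\ref{action intro} and~\ref{variety intro}.
In both cases, associativity supplies the decomposability required in Theorem~\ref{main}.

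\subsection{Actions on DG categories}
An action of $G$ on the object of $\mathrm{AGCat}$ attached to a DG category $C$ consists of a functor
\[
\alpha\colon C\to C\otimes\Shv(G),
\]
an isomorphism
\begin{equation}\label{coassociative}
m^!\circ\alpha\cong\boxtimes\circ(\alpha\otimes\id)\circ\alpha\colon\ C\to\Shv(G\times G;C),
\end{equation}
a unit constraint and higher coherences.
Here $\boxtimes$ is the functor \eqref{box}.
Only $\alpha$ and \eqref{coassociative} enter the next statement.

\begin{theorem}\label{action}
Let $C$ be a DG category, and let $\alpha\colon C\to C\otimes\Shv(G)$ be a functor admitting an isomorphism \eqref{coassociative}.
Then $\alpha$ factors uniquely through $C\otimes\Shv(G)^\qm$.
\end{theorem}
\begin{proof}
We have $m^!=m^*[2d]$, so \eqref{coassociative} shows that $m^*\alpha(x)$ is decomposable for every $x\in C$.
By Theorem~\ref{main}, the object $\alpha(x)$ lies in the full subcategory $C\otimes\Shv(G)^\qm$.
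\end{proof}

\subsection{Actions on varieties}

\begin{theorem}\label{variety}
Let $a\colon G\times X\to X$ be an action on a variety $X$, let $C$ be a DG category, and let $F\in\Shv(X;C)$.
If $a^*F$ is decomposable, then it lies in the full subcategory $C\otimes\Shv(G)^\qm\otimes\Shv(X)$.
\end{theorem}
\begin{proof}
Put $F':=a^*F\in C\otimes\Shv(G)\otimes\Shv(X)$.
For $c\in\D(X)$ and a variety $V$, let
\[
H_c:=\pr_{V,*}\,\underline{\Hom}(\pr_X^*c,-)\colon\Shv(V\times X)\to\Shv(V)
\]
be the right adjoint of $A\mapsto A\boxtimes c$.
It is continuous and commutes with smooth pullback in $V$.
Its restriction to $\Shv(V)\otimes\Shv(X)$ is $\id\otimes\Hom(c,-)$.
Associativity of the action gives
\[
m^*H_c(F')\cong H_c((m\times\id_X)^*a^*F)\cong H_c((\id_G\times a)^*F').
\]
By the K\"unneth isomorphisms, $H_c\circ(\id_G\times a)^*$ sends $A\boxtimes A'$ to $A\boxtimes H_c(a^*A')$ for $A\in\D(G)$ and $A'\in\D(X)$.
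So this functor maps $\Shv(G)\otimes\Shv(X)$ into $\Shv(G)\otimes\Shv(G)$, and $m^*H_c(F')$ is decomposable.

Let $S\notin\Sigma$.
Theorem~\ref{main} now gives
\[
\Hom(c,(\omega_S\otimes\id)F')=\omega_S(H_cF')=0
\]
for all $c\in\D(X)$.
Hence $(\omega_S\otimes\id)F'=0$ in $C\otimes\Shv(X)$.
We conclude by a second application of Theorem~\ref{main}, with coefficients in $C\otimes\Shv(X)$.
\end{proof}

\end{document}
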